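\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\ap}[1]{\langle #1\rangle}

\title{A Short Proof that Some Planar Graphs Need Four Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, with no computer assistance, that some planar graph has no book embedding in three pages.
\end{abstract}

\section{Introduction}

In a \emph{book embedding}, the nodes of a graph are placed along a line, and each edge is drawn in one of several half-planes bounded by that line, called \emph{pages}, with no crossing inside a page. The least possible number of pages is the \emph{pagenumber} of the graph, also known as its book thickness or stack number. The notion goes back to \cite{Oll,BK}; its use in VLSI layout is developed in \cite{CLR}.

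One page suffices precisely for the outerplanar graphs, and two pages for the subgraphs of planar Hamiltonian graphs \cite{BK}. For arbitrary planar graphs, Buss and Shor \cite{BS} obtained nine pages, Heath \cite{H} seven, and Yannakakis \cite{Ya2} four. A matching lower bound was announced in \cite{Ya1}, and full proofs appeared in two papers of 2020. Yannakakis \cite{Ya3} argues by hand. He proves four lemmas about gadgets, and then seven more that control the layout of a long path to which the gadgets are attached. Bekos, Kaufmann, Klute, Pupyrev, Raftopoulou and Ueckerdt \cite{BKK} reduce the bound, by a case analysis, to two facts checked with a SAT solver. They also verify by computer an example with 275 nodes. These are the simplest earlier proofs that we know.

The proof given here has three steps. First, we show that the two poles of a gadget, called a chain, need all three pages to reach an interval containing its terminals. Second, we place four chains around a single node $v$, between two nodes $A$ and $B$. If $A$ and $B$ are at the ends of the line and share no page, then two of these chains must pass over $v$, and they obstruct each other. Third, we glue many copies of this graph at $A$ and $B$. By Ramsey's theorem, some copy breaks into intervals that each communicate with at most three others, and this leads at once to one of the first two situations.

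The first step is a shortened proof of Lemma~4 of \cite{Ya3}. The gadget is Yannakakis's, up to the number of stellations. Our Lemmas~\ref{lem:diamond} and~\ref{lem:link} follow his Lemmas~1--3, and the nearest-terminal argument of Claim~\ref{cl:split} also comes from his paper. The idea of gluing many copies at two nodes and selecting copies that are laid out alike is from \cite{BKK}; our Lemmas~\ref{lem:chain} and~\ref{lem:ends} play the roles of the two computer-checked facts there. The interleaving of such copies was exploited in \cite{DEHMW}, and a partition into blocks obtained from three copies appears in \cite{DFGS}. What we add is the argument around $v$ and the count of destinations of a block. Together they replace Lemmas~5--11 of \cite{Ya3} and the case analysis of \cite{BKK}. The price is size: our graph is far larger than the examples of Yannakakis or the 275-node graph. Ramsey's theorem is the only result we use without proof.

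Section~2 fixes the terminology. Section~3 treats the gadgets, and Section~4 constructs the graph and proves the lower bound.

\section{Preliminaries}

Fix a linear order $<$ of the nodes of a graph. Two edges \emph{cross} if they have four distinct ends that alternate in this order. A \emph{3-page embedding} is an order together with a coloring of the edges by $1,2,3$ in which crossing edges have different colors. Reversing the order or shifting it cyclically does not affect crossings.

We write $(u,v)$ and $[u,v]$ for open and closed intervals of the order. An edge \emph{passes over} the nodes strictly between its ends. It \emph{exits} $(u,v)$ if one end is in $(u,v)$ and the other is outside $[u,v]$. To \emph{stellate} a triangle $xyz$ is to add a new node, denoted $\ap{xyz}$, adjacent to $x$, $y$ and $z$.

An interval $[u,v]$ is a \emph{channel} for two nodes $P,Q$ outside it if both are adjacent to $u$ and $v$, all edges from $P$ to $[u,v]$ have one color, and all edges from $Q$ to $[u,v]$ have a second color. We use the following observations constantly.

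\begin{proposition}\label{prop}
The following hold in every 3-page embedding.
\begin{enumerate}
\item[(1)] If a path and an edge $xy$ have the same color and no common node, then the path lies entirely inside or entirely outside $(x,y)$.
\item[(2)] Let $[u,v]$ be a channel in which $P$ has color 1 and $Q$ has color 2. Consider an edge that has an end in $(u,v)$ and is not incident with $P$ or $Q$. If it exits $(u,v)$, it has color 3. If it passes over a neighbor of $P$, it does not have color 1. If it passes over a neighbor of $Q$, it does not have color 2.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise some edge of the path crosses $xy$.

(2) An exiting edge crosses one of $Pu,Pv$ and one of $Qu,Qv$. An edge that does not exit lies within $[u,v]$. If it passes over a neighbor $w$ of $P$ or $Q$, it crosses $Pw$ or $Qw$, respectively.
\end{proof}

\section{The Gadgets}

A \emph{diamond} $(P,Q;u,v;x,y)$ is the ten-node graph formed by the four triangles $Pux$, $Pvx$, $Quy$, $Qvy$, each of them stellated.

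\begin{lemma}\label{lem:diamond}
Suppose a 3-page embedding contains a diamond $(P,Q;u,v;x,y)$, and $[u,v]$ is a channel for $P,Q$. Suppose also that $uv$ is an edge, or that $[u,v]$ lies in the interior of another channel for $P,Q$. Then $x$ and $y$ are not both in $(u,v)$.
\end{lemma}

\begin{proof}
Assume otherwise, say $u<x<y<v$, and let $P$ have color 1 and $Q$ color 2. The edge $uy$ passes over $x$, so it does not have color 1. Likewise $xv$ does not have color 2. These edges cross, so they do not both have color 3. By symmetry, assume that $uy$ has color 2.

Then $p=\ap{Quy}$ is not in $(u,y)$. So either $p\in(y,v)$ and $up$ has color 3, or $p\notin[u,v]$ and $yp$ has color 3. In both cases the color-3 edge crosses $xv$, so $xv$ has color 1. The same reasoning now applies to $q=\ap{Pvx}$: either $q\in(u,x)$ and $vq$ has color 3, or $q\notin[u,v]$ and $xq$ has color 3.

If $p\in(y,v)$, then $up$ crosses this color-3 edge at $q$. Hence $p\notin[u,v]$, and symmetrically $q\notin[u,v]$. If $uv$ is an edge, it crosses $Px$, $Qy$ and $yp$, which is impossible. So we have the larger channel. Since $xq$ and $yp$ do not cross, $p>v$ or $q<u$; say $p>v$. Then $up$ passes over $v$ and has color 3. But $xq$ crosses $yp$ if $v<q<p$, and crosses $up$ otherwise.
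\end{proof}

A \emph{link} is obtained from the plane graph on the left of Figure~\ref{fig} by three rounds of stellating all bounded faces. The faces before the first round are
\[
Aac,\quad Abc,\quad acd,\quad bcd,\quad Bad,\quad Bbd .
\]
We call $A,B$ the \emph{poles}, $a,b$ the \emph{terminals}, and $c,d$ the \emph{centers}. A link has two symmetries: exchanging $a$ with $b$, and exchanging $A,c$ with $B,d$. A \emph{chain} consists of 20 links with the same poles, where the $i$th link has terminals $t_{i-1},t_i$ and the links are otherwise disjoint. It has a plane drawing with outer cycle $At_0Bt_{20}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt}]
\node[dot,label=left:$A$] (A) at (-2,0) {};
\node[dot,label=right:$B$] (B) at (2,0) {};
\node[dot,label=above:$a$] (a) at (0,1.3) {};
\node[dot,label=below:$b$] (b) at (0,-1.3) {};
\node[dot,label=above left:$c$] (c) at (-0.7,0) {};
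\node[dot,label=above right:$d$] (d) at (0.7,0) {};
\draw (A)--(a)--(B)--(b)--(A)--(c)--(d)--(B);
\draw (c)--(a)--(d)--(b)--(c);
\begin{scope}[xshift=4cm,yshift=-0.6cm]
\draw[gray] (-0.3,0)--(7.3,0);
\foreach \nm/\pos in {f/0,c/1,e/2,a/3,g/4,d/5,h/6,b/7}
  \node[dot,label=below:$\nm$] (n\nm) at (\pos,0) {};
\draw[very thick,dotted,green!50!black] (nc) to[bend left=65] (nb);
\draw[very thick,dotted,green!50!black] (nc) to[bend left=55] (nd);
\draw[very thick,dotted,green!50!black] (na) to[bend left=40] (nd);
\draw[thick,dashed,red] (ng) to[bend left=45] (nb);
\draw[thick,blue] (nf) to[bend left=45] (na);
\end{scope}
\end{tikzpicture}
\caption{Left: a link before stellation. Right: the layout forced in Lemma~\ref{lem:link}, with color 1 dashed, color 2 solid and color 3 dotted.}
\label{fig}
\end{figure}

For the next lemma, fix a 3-page embedding of a chain and a channel for its poles, in which $A$ has color 1 and $B$ has color 2. The ends of the channel are terminals, and we write $J$ for its interior. Each edge that we examine will have an end in $J$ and avoid the poles, so Proposition~\ref{prop}(2) applies to it. In particular, \emph{such an edge has color 3 if it passes over a terminal}.

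\begin{lemma}\label{lem:link}
Suppose both terminals of a link lie in $J$. Up to the symmetries of the link, reversal of the order, and exchange of colors 1 and 2, we have $c<a<d<b$ and:
\begin{enumerate}
\item[(1)] the path $bcda$ has color 3;
\item[(2)] apart from $B$ and $c$, the common neighbors of $b,d$ lie in $(a,b)$, and those of $a,d$ lie in $(c,d)$;
\item[(3)] $g=\ap{Bbd}$ lies in $(a,d)$, the edge $gb$ has color 1, and $h=\ap{bcd}$ lies in $(d,b)$;
\item[(4)] $B$ has no neighbor in $(c,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a<b$. By Lemma~\ref{lem:diamond}, the centers are not both in $(a,b)$. Suppose both are outside it. They are on the same side, since otherwise two color-3 edges cross; say $c<d<a<b$. Then $db$ has color 3. The edge $ca$ passes over $d$ and crosses $db$, so it has color 1, and therefore $c\in J$. The node $f=\ap{Aac}$ cannot lie in $(c,a)$. If $f<c$ or $f>b$, then $fa$ passes over both $c,d$ or over $b$. If $a<f<b$, then $fc$ passes over $a$. In each case this edge has color 3 and crosses $db$, a contradiction.

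So we may assume $c<a<d<b$. The edges $cb$ and $cd$ have color 3. In what follows, neighbors of $a,b,c,d$ do not include the poles. An edge from $d$ to a node outside $[c,b]$ would pass over a terminal and cross $cb$. An edge from $b$ to $(c,a)$ would pass over $a$ and cross $cd$. Thus $d$ has no neighbor outside $[c,b]$, and $b$ has none in $(c,a)$. This gives the first half of~(2).

All edges from $c$ to $[d,b]$ have color 3, so $[d,b]$ is a channel for $c,B$. By Lemma~\ref{lem:diamond}, the nodes $\ap{bcd}$ and $\ap{Bbd}$ are not both in $(d,b)$. So one of them lies in $(a,d)$; call it $g$ for now. The edge $gb$ passes over $d$ and crosses $cd$, so it has color 1. It follows that $a$ has no neighbor to the right of $d$: the edge would cross $cd$, pass over $d$, and either cross $gb$ or pass over $b$. This completes~(2).

The edge $ad$ crosses $gb$, so it does not have color 1. If it had color 2, then $B$ would have no neighbor in $(a,d)$. We would get $g=\ap{bcd}$, and by (2) the node $p=\ap{Bad}$ would lie in $(c,a)$. The edges $cg$ and $pd$ would then cross, although both pass over $a$. So $ad$ has color 3, proving~(1). Now $c$ has no neighbor in $(a,d)$, because the edge would pass over $a$ and cross $ad$. Hence $g=\ap{Bbd}$ and $\ap{bcd}\in(d,b)$, proving~(3).

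For the same reason, and by (2), the node $e=\ap{acd}$ lies in $(c,a)$. The edge $ed$ has color 3 and crosses $ca$. So $ca$ does not have color 3, and $c\in J$. Thus $[c,a]$ is a channel for $A$ and $d$, with colors 1 and 3. By Lemma~\ref{lem:diamond}, $f=\ap{Aac}$ is not in $(c,a)$. As a neighbor of $c$ it is not in $(a,d)$, and as a neighbor of $a$ it is not to the right of $d$. So $f<c$. The edge $fa$ passes over $c$ and crosses $cd$, so it has color 2. This proves~(4).
\end{proof}

The next lemma is all that we need about chains later.

\begin{lemma}\label{lem:chain}
In a 3-page embedding of a chain, let $I$ be an interval containing $t_1,\dots,t_{20}$ but neither pole. Then the edges from the poles to $I$ use all three colors.
\end{lemma}

\begin{proof}
Suppose they avoid color 3. After a cyclic shift and possibly a reversal, $A$ precedes $I$ and $B$ follows it. List the 20 terminals as $w_1<\dots<w_{20}$. The edges $Aw_{20}$ and $Bw_1$ cross, so we may assume that they have colors 1 and 2, respectively. Edges from $A$ to $[w_2,w_{19}]$ cross $Bw_1$, and edges from $B$ to this interval cross $Aw_{20}$. Hence it is a channel, with color 1 for $A$ and color 2 for $B$.

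Its interior $J$ contains 16 of $t_1,\dots,t_{20}$. These form at most five runs of consecutive indices, so some run has length at least four. We thus have three consecutive links with all terminals in $J$. Use the notation of Lemma~\ref{lem:link} for the middle one.

The terminal $a$ also belongs to one of the other two links. By Lemma~\ref{lem:link}(1), that link contains a color-3 path $R$ from $a$ to its other terminal $a^*$. Since $cd$ has color 3, we have $a^*\in(c,d)$. Both $a^*$ and $p=\ap{Bad}$ are neighbors of $B$, so by (2) and (4) both lie in $(a,d)$. As $a^*$ is a neighbor of $A$ and $gb$ has color 1, we have $a^*<g$. Also $a^*<p$, since otherwise $pd$ would have color 3 and separate the ends of $R$. In particular $ap$ has color 3.

\emph{Case 1: $p<g$.} The edge $pd$ passes over $g$ and crosses $gb$, so it has color 3. The node $s=\ap{apd}$ lies in $(c,d)$ by (2). If $s<a$, then $sp$ passes over $a$ and crosses $ad$. If $a<s<p$, then $sd$ crosses $gb$, passes over $p$ and crosses $ap$. If $s>p$, then $as$ passes over $a^*$ and crosses $pd$. Each time, the edge has no available color.

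\emph{Case 2: $g<p$.} The edge $gd$ passes over $p$ and crosses $ap$, so it has color 1. The node $s=\ap{bdg}$ lies in $(a,b)$ by (2). If $s<g$, then $sd$ crosses $gb$, passes over $p$ and crosses $ap$. If $g<s<d$, then $sb$ crosses $gd$, passes over $d$ and crosses $cd$. Neither edge could be colored, so $s\in(d,b)$. Every edge from $g$ to $(d,b]$ passes over $d$ and crosses $cd$. Hence $[d,b]$ is a channel for $g$ and $c$, with colors 1 and 3. It contains both $s$ and $h$, contrary to Lemma~\ref{lem:diamond} for the diamond $(g,c;d,b;s,h)$.
\end{proof}

\section{The Graph}

Take a path $zvz'$ and join two new nodes $A,B$ to its three nodes. The resulting plane graph has faces $Avz$, $Bvz$, $Avz'$, $Bvz'$ and $AzBz'$. Draw one chain in each face, using new nodes except as follows:
\begin{itemize}
\item $C_A$ has poles $A,v$ and $C_B$ has poles $B,v$, and both have $t_0=z$;
\item $C'_A$ has poles $A,v$ and $C'_B$ has poles $B,v$, and both have $t_0=z'$;
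\item $C$ has poles $A,B$ and $t_0=z$.
\end{itemize}
Call the result $H$. It is planar, $A$ and $B$ lie on a common face, and $H-\{A,B\}$ is connected. It also has an automorphism exchanging $A$ and $B$.

Let $G$ consist of $N$ copies of $H$ that share $A$ and $B$ and are otherwise disjoint. Then $G$ is planar. To choose $N$, let $k$ be the number of ways to order the nodes and 3-color the edges of the union of two such copies. By Ramsey's theorem \cite{Ra}, there is an $N$ such that whenever the pairs from $\{1,\dots,N\}$ are divided into $k$ classes, some triple has all three of its pairs in one class. We fix such an $N$.

\begin{lemma}\label{lem:ends}
There is no 3-page embedding of $H$ in which $A$ is first, $B$ is last, and no color occurs at both $A$ and $B$.
\end{lemma}

\begin{proof}
Suppose there is one. One of $A,B$ uses a single color. By symmetry, assume that all edges at $A$ have color 1, that all edges at $B$ have color 2 or 3, and that $Bv$ has color 2. An edge that avoids $A,B$ and passes over $v$ crosses $Av$ and $Bv$, so it has color 3. Call a chain \emph{split} if it has terminals on both sides of $v$.

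\begin{claim}\label{cl:split}
One of $C_A,C_B$ is split, and so is one of $C'_A,C'_B$.
\end{claim}

\begin{proof}
Suppose all terminals of $C_A$ and $C_B$ lie on the same side of $v$ as $z$. Among these terminals other than $z$, let $y$ be nearest to $v$. Say $y$ belongs to $C_P$, where $P\in\{A,B\}$, and $Py$ has color $i$. The terminals $t_1,\dots,t_{20}$ of the other chain span an interval beyond $y$. Edges from $v$ to this interval cross $Py$, so they avoid color $i$. So do the edges at the other pole of that chain, since $A$ and $B$ share no color. This contradicts Lemma~\ref{lem:chain}. The same argument applies to $C'_A,C'_B$.
\end{proof}

Choose a split chain from $\{C_A,C_B\}$ and one from $\{C'_A,C'_B\}$, each time taking the chain with pole $B$ if it is split. In each chosen chain, pick a link whose terminals satisfy $a<v<b$. Name its centers so that $d$ is adjacent to $v$ and $c$ is adjacent to the other pole.

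Among the edges $ac,cb,ad,db,cd$ of such a link, consider those that pass over $v$. They include one of $ac,cb$ and one of $ad,db$. They also form a connected graph: if $c,d$ are on the same side of $v$, those two edges share a terminal, and otherwise $cd$ joins them.

The two links thus give two node-disjoint connected graphs of color 3, all of whose edges pass over $v$. Call the one containing the leftmost node \emph{outer}, and the other \emph{inner}. By Proposition~\ref{prop}(1), every outer edge encloses every inner edge. Let $P\in\{A,B\}$ be the pole of the inner link, and let $Q$ be the other of $A,B$. We obtain color-3 edges $st$ and $s't'$ with
\[
s'<s<v<t<t',
\]
where $s,t$ are neighbors of $P$ and $s',t'$ are neighbors of $v$.

The edges $Ps$ and $Pt$ cross $s't'$. So they have color $i$, where $i=1$ if $P=A$ and $i=2$ if $P=B$. Let $j=3-i$. An edge from $v$ to a node outside $[s,t]$, other than $A$ and $B$, crosses $st$ and one of $Ps,Pt$. Hence it has color $j$. In particular $vs'$ and $vt'$ have color $j$. An edge from $Q$ to a node of $(s',t')$ other than $v$ would cross $s't'$ and one of $vs',vt'$. It would have color $i$, which $Q$ never uses. So $v$ is the only neighbor of $Q$ in $(s',t')$.

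Suppose $P=B$. Then all terminals of $C_A$ lie outside $(s',t')$, so they are joined to both $v$ and $A$ in color 1. Take two of them on the same side of $v$. The edge from $A$ to the nearer one crosses the edge from $v$ to the farther one, a contradiction.

Suppose $P=A$. By our choice of chains, one of $C_B,C'_B$ is not split. Its terminals span an interval that lies on one side of $v$ and outside $(s',t')$. The edges from $v$ to this interval have color 2, and those from $B$ have color 2 or 3. This contradicts Lemma~\ref{lem:chain}.
\end{proof}

It remains to extract a well-behaved copy of $H$ from an embedding of $G$. Suppose the nodes of $H-\{A,B\}$ are partitioned into sets called \emph{blocks}. The \emph{destination} of an edge leaving a block is $A$, $B$, or the block containing its other end.

\begin{lemma}\label{lem:blocks}
If $G$ has a 3-page embedding, then $H$ has a 3-page embedding with $A$ first, and a partition into blocks, such that:
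\begin{enumerate}
\item[(1)] the nodes of each block are consecutive in the order;
\item[(2)] two edges that leave the same block for different destinations have different colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift the order so that $A$ is first. Classify each pair of copies $H_i,H_j$ with $i<j$ by the order and coloring induced on their union. By the choice of $N$, there are three copies, say $H_1,H_2,H_3$, whose pairs all have the same class. Write $u_i$ for the copy of $u$ in $H_i$. Corresponding edges of the three copies have the same color. For nodes $u,w$ of $H-\{A,B\}$, the order of $u_i$ and $w_j$ depends only on $u,w$ and on whether $i<j$, $i=j$ or $i>j$. In particular, $u_2$ lies between $u_1$ and $u_3$. The closed interval $I(u)$ with ends $u_1,u_3$ contains neither $A$ nor $B$.

If $u_1<w_2$ and $u_2<w_1$, then $u_i<w_j$ for all $i\ne j$. Since $u_2$ lies between $u_1$ and $u_3$, this also holds for $i=j=2$, and hence for all $i,j$. So $I(u)$ and $I(w)$ are disjoint. The same is true if both inequalities are reversed. In the remaining cases, which include $u=w$,
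\begin{equation}\label{mix}
\text{the order of $u_1,w_2$ is opposite to the order of $u_2,w_1$,}
\end{equation}
and then $w_2$ lies between $u_1$ and $u_3$. Thus, whenever $I(u)$ meets $I(w)$, we have \eqref{mix} and $w_2\in I(u)$. It follows that meeting is an equivalence relation on these intervals. We take its classes as the blocks. The intervals in one class have an interval as their union, and these unions are disjoint and avoid $A,B$. So (1) holds in $H_1$.

For (2), let $u\bar u$ and $w\bar w$ leave the same block at $u$ and $w$, for different destinations. The block and the two destinations occupy three disjoint intervals. So whether a copy of the first edge crosses a copy of the second is determined by the order of their ends in the block's interval, and exactly one of the two orders gives a crossing. By \eqref{mix}, either $u_1\bar u_1$ crosses $w_2\bar w_2$, or $u_2\bar u_2$ crosses $w_1\bar w_1$. (Here all copies of $A$ coincide, as do all copies of $B$.) Hence the two edges have different colors.
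\end{proof}

\begin{theorem}\label{thm:main}
The planar graph $G$ cannot be embedded in three pages.
\end{theorem}

\begin{proof}
Otherwise, take the embedding of $H$ and the blocks given by Lemma~\ref{lem:blocks}. By part (2), each block has at most three destinations. If it has three, then all edges to any one of them have the same color.

The block $X$ containing $z$ has $A$ and $B$ as destinations. If it is the only block, we contradict Lemma~\ref{lem:ends}, after a cyclic shift and reversal if needed. Since $H-\{A,B\}$ is connected, $X$ therefore has exactly one further destination, a block $Y$. Let the edges from $X$ to $A$, $B$ and $Y$ have colors 1, 2 and 3, respectively.

\emph{Case 1: $Y$ does not have edges to both $A$ and $B$.} Then $Y$ contains no terminal of the chain $C$, and at most one center of each of its links. Suppose one terminal of a link of $C$ is in $X$. Both centers are in $X\cup Y$, so one of them is in $X$. The other terminal is then in $X\cup Y$, and hence in $X$. Starting from $t_0=z$, we find that all terminals of $C$ lie in $X$. The edges from $A,B$ to $X$ avoid color 3, contrary to Lemma~\ref{lem:chain}.

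\emph{Case 2: $Y$ has edges to both $A$ and $B$.} Its destinations are $A$, $B$ and $X$, so there are no other blocks. The edges from $A$ and $B$ to $Y$ have colors 1 and 2, in some order. Move $B$ to the end of the line. If necessary, exchange colors 1 and 2 on all edges inside $Y$ or joining $Y$ to $A,B$, so that $A$ uses only color 1 and $B$ only color 2.

This is still a 3-page embedding. The color-3 edges avoid $A,B$ and are unaffected. Two edges at $A,B$ of the same color share an end. Every other edge of color 1 or 2 lies within a block. It can cross only edges with an end in that block, and these crossings do not depend on where $A,B$ lie outside the block. The new embedding contradicts Lemma~\ref{lem:ends}.
\end{proof}

Together with the upper bound of \cite{Ya2}, this shows that the largest pagenumber of a planar graph is four.

\begin{thebibliography}{99}

\bibitem{BKK} M.~A. Bekos, M.~Kaufmann, F.~Klute, S.~Pupyrev, C.~Raftopoulou, T.~Ueckerdt. Four pages are indeed necessary for planar graphs. \emph{J. Comput. Geom.} 11(1):332--353, 2020. arXiv:2004.07630.

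\bibitem{BK} F.~Bernhart, P.~C. Kainen. The book thickness of a graph. \emph{J. Combin. Theory Ser. B} 27(3):320--331, 1979.

\bibitem{BS} J.~F. Buss, P.~W. Shor. On the pagenumber of planar graphs. \emph{Proc. 16th ACM STOC}, 98--100, 1984.

\bibitem{CLR} F.~R.~K. Chung, F.~T. Leighton, A.~L. Rosenberg. Embedding graphs in books: a layout problem with applications to VLSI design. \emph{SIAM J. Algebraic Discrete Methods} 8(1):33--58, 1987.

\bibitem{DFGS} T.~Depian, S.~D. Fink, R.~Ganian, V.~Surianarayanan. Linear layouts revisited: stacks, queues, and exact algorithms. \emph{Proc. 33rd ESA}, LIPIcs 351, 15:1--15:18, 2025. arXiv:2508.16319.

\bibitem{DEHMW} V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin, D.~R. Wood. Stack-number is not bounded by queue-number. \emph{Combinatorica} 42(2):151--164, 2022.

\bibitem{H} L.~S. Heath. Embedding planar graphs in seven pages. \emph{Proc. 25th IEEE FOCS}, 74--83, 1984.

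\bibitem{Oll} L.~T. Ollmann. On the book thicknesses of various graphs. \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory and Computing}, Congr. Numer. VIII, 459, 1973.

\bibitem{Ra} F.~P. Ramsey. On a problem of formal logic. \emph{Proc. London Math. Soc.} (2) 30:264--286, 1930.

\bibitem{Ya1} M.~Yannakakis. Four pages are necessary and sufficient for planar graphs (extended abstract). \emph{Proc. 18th ACM STOC}, 104--108, 1986.

\bibitem{Ya2} M.~Yannakakis. Embedding planar graphs in four pages. \emph{J. Comput. System Sci.} 38(1):36--67, 1989.

\bibitem{Ya3} M.~Yannakakis. Planar graphs that need four pages. \emph{J. Combin. Theory Ser. B} 145:241--263, 2020. arXiv:2005.14111.

\end{thebibliography}

\end{document}
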